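\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large\textbf{The optimal matching constant of modular parabolas and hyperbolas, and the ball discrepancy of Kronecker sequences}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ambrosio, Stra and Trevisan showed that $N$ random points in the two-dimensional torus lie at quadratic Wasserstein distance $(1+o(1))\sqrt{\log N/(4\pi N)}$ from the uniform measure. We prove that number theoretic point sets obey the same law with the same constant. It holds for the parabola $y\equiv ax^2+bx \pmod q$ for every large prime $q$ and almost all $a$, and also for each fixed $a$ and almost all primes $q$. It holds for the hyperbola $xy\equiv a \pmod q$ for almost all primes $q$ and almost all $a$. We also show that almost every Kronecker sequence has discrepancy $O(N^{-1/2+\varepsilon})$ with respect to balls in every dimension $d$, which improves Harman's exponent $2/(d+1)$ for all $d\ge4$.
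\end{abstract}

\section{Introduction}

Many point sets of arithmetic origin are expected to behave like random points. In dimension two the quadratic Wasserstein metric $W_2$ is a demanding test of this expectation, because all scales down to the mean spacing contribute equally to the transport cost. Let $\mu_N$ be the empirical measure of $N$ independent uniform points in $\T^2=\R^2/\Z^2$. The order of magnitude of $W_2(\mu_N,\Vol)$ goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Confirming a prediction of Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS}, Ambrosio, Stra and Trevisan \cite{AST} proved
\begin{equation}\label{ast}
\E\, W_2(\mu_N,\Vol)^2=(1+o(1))\,w(N)^2,\qquad w(N)=\sqrt{\frac{\log N}{4\pi N}} .
\end{equation}

Given an odd prime $q$, $a\in\F_q^\times$ and $b\in\F_q$, the modular parabola and the modular hyperbola are the subsets
\[ \left\{\left(\frac xq,\frac{ax^2+bx}{q}\right):x\in\F_q\right\}\qquad\textrm{and}\qquad \left\{\left(\frac xq,\frac{a\overline x}{q}\right):x\in\F_q^\times\right\} \]
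of $\T^2$. We denote their empirical measures by $\mu_{a,b,q}$ and $\nu_{a,q}$. Borda and Giannoni \cite{BG} showed that $W_2(\mu_{a,b,q},\Vol)\asymp w(q)$ and $W_2(\nu_{a,q},\Vol)\ll w(q)$, and that the second estimate is sharp in mean square over $a$. For both families they asked whether an asymptotic formula holds. We prove one for almost all values of the parameters, and the constant is that of random points.

\begin{thm}\label{parabola}
\begin{enumerate}
\item[(i)] For every odd prime $q$ and every $b\in\F_q$,
\[ \frac1{q-1}\sum_{a\in\F_q^\times}\big(W_2(\mu_{a,b,q},\Vol)-w(q)\big)^2\ll\frac{\log\log q}{q} \]
with a universal implied constant.
\item[(ii)] For any integers $a\neq0$ and $b$ and any $Q\ge |a|+2$,
\[ \frac{\log Q}{Q}\sum_{\substack{Q<q\le2Q\\ q\textrm{ prime}}}\big(W_2(\mu_{a,b,q},\Vol)-w(q)\big)^2\ll\frac{\log\log Q}{Q} \]
with an implied constant that depends only on $a$.
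\end{enumerate}
\end{thm}

\begin{thm}\label{hyperbola}
There is a set of primes, containing all but $O(Q/(\log Q)^2)$ of the primes up to $Q$, such that for every $q$ in this set
\[ \frac1{q-1}\sum_{a\in\F_q^\times}\big(W_2(\nu_{a,q},\Vol)-w(q)\big)^2\ll\frac{\log\log q}{q} \]
with a universal implied constant.
\end{thm}

By Chebyshev's inequality, in each case $W_2=(1+o(1))w(q)$ outside a proportion $o(1)$ of the parameters. For instance, the sets $\{(x/q,x^2/q)\}$ satisfy the law \eqref{ast} along a set of primes of relative density one. The mean of $W_2^2$ over $a$ is $w(q)^2+O(\sqrt{\log q\log\log q}/q)$, which is the precision obtained by Ambrosio and Glaudo \cite{AG} for random points. We do not settle the questions of \cite{BG} for every individual pair $(a,q)$. Our results do show that $1/\sqrt{4\pi}$ is the only possible constant.

Second moments are enough for the upper bound $W_2\ll w(q)$, see \cite{BL,BG}. They do not determine the constant (Remark \ref{example}). One has to know that the variance of the number of points in a small box does not come from rare holes and clusters. This must be known for boxes of side nearly $q^{1/2}$ in $\F_q^2$, whereas the Weil bound controls individual boxes only down to side $q^{3/4}$. We obtain it from fourth moments. The main tool is an amplification inequality (Lemma \ref{amplification}), which trades a square box for a smaller and unbalanced one. There an upper bound for the number of solutions of a congruence can take the place of an asymptotic formula.

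Our last result concerns the $L^\infty$ discrepancy with respect to balls $D_\infty$ of the Kronecker sequence $n\alpha+\Z^d$. Harman \cite{HA} proved $D_\infty\ll(\log N)^{2+\varepsilon}N^{-2/(d+1)}$ for a.e.\ $\alpha\in\R^d$. This is recorded in \cite{BG} as the best known bound, together with the question whether the exponent is optimal. For $d\ge4$ it is not.

\begin{thm}\label{kronecker}
Let $d\ge2$, $\varepsilon>0$ and $\mu_N=N^{-1}\sum_{n=1}^N\delta_{n\alpha+\Z^d}$. For a.e.\ $\alpha\in\R^d$,
\[ D_\infty(\mu_N,\Vol)\ll(\log N)^{2+\varepsilon}N^{-1/2} \]
with an implied constant that depends only on $\alpha$, $d$ and $\varepsilon$.
\end{thm}

Every set of $N$ points has $D_\infty\gg N^{-1/2-1/(2d)}$ \cite{BC}, so the exponent is within $1/(2d)$ of the best possible. For $d\le3$ the theorem gives nothing new.

Section \ref{results} fixes the notation and states the fourth moment estimates. Section \ref{approach} develops the general tools, and Section \ref{deduction} deduces Theorems \ref{parabola} and \ref{hyperbola} from these estimates. The estimates are proved in Section \ref{curves}, and Theorem \ref{kronecker} in Section \ref{kroneckersection}.

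\section{Notation and further results}\label{results}

\subsection{Notation}

We write $e(t)=e^{2\pi it}$, $|k|$ for the Euclidean norm and $\|k\|$ for the maximum norm. On the flat torus $\T^d$, $\Vol$ is the Lebesgue measure, $\|f\|_p$ is the $L^p(\Vol)$ norm and $\widehat\mu(k)=\int e(-\langle k,z\rangle)\,\mathrm d\mu(z)$. The square of $W_2(\mu,\nu)$ is the minimal mean squared distance over all couplings of $\mu$ and $\nu$, and $D_\infty(\mu,\nu)$ is the supremum of $|\mu(B)-\nu(B)|$ over open balls $B$ of radius at most $1/2$. For a function or signed measure $f$ of mean zero, put
\[ \|f\|_*^2=\sum_{k\neq0}\frac{|\widehat f(k)|^2}{4\pi^2|k|^2}. \]
We may and do assume that $q$ and $Q$ are large. The averages over $a\in\F_q^\times$ and over $u,v\in\F_q$ are denoted by $\E_a$ and $\E_{u,v}$.

Completing the square only translates the parabola, so we take $b=0$. Let $C_a\subset\F_q^2$ be either the curve $y=ax^2$ or the curve $xy=a$, and let $\mu_a$ be the corresponding measure on $\T^2$. The classical bounds for Gauss and Kloosterman sums \cite{IK} give
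\begin{equation}\label{weil}
|\widehat{\mu_a}(k)|\le3q^{-1/2},\qquad k\not\equiv0\pmod q .
\end{equation}
Both families are closed under dilations of either coordinate. Thus for $n$ coprime with $q$ there are permutations $\pi_n,\pi_n'$ of $\F_q^\times$ such that
\begin{equation}\label{dilation}
\widehat{\mu_a}(nk_1,k_2)=\widehat{\mu_{\pi_n(a)}}(k_1,k_2),\qquad \widehat{\mu_a}(k_1,nk_2)=\widehat{\mu_{\pi_n'(a)}}(k_1,k_2).
\end{equation}

\subsection{Fourth moments}

For real $H_1,H_2>0$ define
\[ F_a^{H_1,H_2}(z)=\sum_{0<|k_1|\le H_1}\ \sum_{0<|k_2|\le H_2}\widehat{\mu_a}(k)e(\langle k,z\rangle),\qquad G(H_1,H_2)=\E_a\|F_a^{H_1,H_2}\|_4^4 . \]
The cross ratio of four distinct integers $x=(x_1,\dots,x_4)$ is $A(x)/B(x)$, where
\[ A(x)=(x_1-x_3)(x_2-x_4),\qquad B(x)=(x_1-x_4)(x_2-x_3). \]
Let $\mathcal N_q(L)$ be the number of pairs of such quadruples in $[1,L]^4$ whose cross ratios are congruent modulo $q$. We call the prime $q$ \emph{regular} if
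\begin{equation}\label{regular}
\mathcal N_q(L)\le(\log q)^3\left(L^8/q+L^{47/8}\right)\qquad\textrm{for all powers of two }L\le\sqrt q .
\end{equation}
The regular primes form the set in Theorem \ref{hyperbola}. The exceptions are counted in Lemma \ref{energy}.

\begin{thm}\label{moments}
Let $H$ be a positive integer.
\begin{enumerate}
\item[(i)] For the parabola and $H\le\sqrt q/4$, we have $G(H,H)\ll(\log q)(H^2/q)^{3/2}$.
\item[(ii)] For the parabola, a fixed integer $a\ne0$ and $H\le\sqrt Q/4$, we have
\[ \frac{\log Q}{Q}\sum_{\substack{Q<q\le2Q\\ q\textrm{ prime}}}\|F_a^{H,H}\|_4^4\ll(\log Q)^4(H^2/Q)^2 \]
with an implied constant that depends only on $a$.
\item[(iii)] For the hyperbola, regular $q$ and $H\le\sqrt q/4$, we have $G(H,H)\ll(\log q)^5(H^2/q)^{65/64}$.
\end{enumerate}
\end{thm}

What matters is that the exponents exceed $1$. Since $\|F_a^{H,H}\|_2^2$ has size $H^2/q$, this says that the $L^2$ mass of $F_a^{H,H}$ is carried by points where $F_a^{H,H}$ is small.

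\section{Approach}\label{approach}

We use the de la Vall\'ee Poussin kernels $V_m$ on $\T$. They satisfy $\|V_m\|_1\le3$, $0\le\widehat{V_m}\le1$, $\widehat{V_m}(k)=1$ for $|k|\le m$ and $\widehat{V_m}(k)=0$ for $|k|\ge2m$. We also use the theorem of M.~Riesz \cite{ZY} that the projections onto intervals of frequencies are uniformly bounded on $L^4(\T)$. By summation by parts, so are all multipliers with bounded supremum and bounded total variation. In particular,
\begin{equation}\label{monotone}
\|F_a^{H_1,H_2}\|_4\ll\|F_a^{H_1',H_2'}\|_4\qquad\textrm{if }H_1\le H_1',\ H_2\le H_2'.
\end{equation}

\subsection{Linearizing the Wasserstein metric}

\begin{lem}[Peyre \cite{PE}]\label{peyre}
Let $\nu,\nu'$ be probability measures on $\T^2$ and let $\rho>0$.
\begin{enumerate}
\item[(a)] If $\nu\ge\rho\Vol$, then $W_2(\nu,\nu')\le2\rho^{-1/2}\|\nu-\nu'\|_*$.
\item[(b)] If $\nu,\nu'\ge\rho\Vol$, then $W_2(\nu,\nu')\le\rho^{-1/2}\|\nu-\nu'\|_*$.
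\item[(c)] If $\nu,\nu'\le\rho\Vol$, then $W_2(\nu,\nu')\ge\rho^{-1/2}\|\nu-\nu'\|_*$.
\end{enumerate}
\end{lem}

Part (b) has the same proof as (a), the Benamou--Brenier formula along the path $(1-t)\nu+t\nu'$. The next lemma is a deterministic form of the linearization argument of \cite{AST,LE}. It replaces uniform bounds on the smoothed density by a truncation at each scale.

\begin{lem}\label{linearization}
Let $N\ge16$ and let $\mu$ be a probability measure on $\T^2$ with $|\widehat\mu(k)|\le3N^{-1/2}$ for $0<\|k\|\le\sqrt N$. Put $S_H(z)=\sum_{0<\|k\|\le H}\widehat\mu(k)e(\langle k,z\rangle)$. If $1\le H=2^J\le\sqrt N/2$, then
\[ \big|W_2(\mu,\Vol)-\|S_H\|_*\big|\ll\sqrt{\frac{\log(N/H^2)}{N}}+(\log N)^2\sum_{j=0}^J2^{-j}\|S_{2^j}\|_4^2 . \]
\end{lem}

\begin{proof}
Denote the two terms on the right by $R_1$ and $R_2$. Let $f_0=S_1$ and $f_j=S_{2^j}-S_{2^{j-1}}$. Let $U_j=V_{2^j}\otimes V_{2^j}-V_{2^{j-2}}\otimes V_{2^{j-2}}$, where the second term is replaced by $1$ for $j\le1$. Then $\|U_j\|_1\le18$, $U_j*f_j=f_j$, $|\widehat{U_j}|\le1$, and $\widehat{U_j}(k)=0$ for $\|k\|\le2^{j-2}$. With $\tau=1/(18(\log N)^2)$, put
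\[ g=\sum_{j=0}^JU_j*\big(f_j\mathbf 1_{\{|f_j|\le\tau\}}\big). \]
This is a real trigonometric polynomial of mean zero with $\|g\|_\infty\le1/\log N\le1/2$. Moreover,
\[ \|S_H-g\|_*\ll\sum_{j=0}^J2^{-j}\big\|f_j\mathbf 1_{\{|f_j|>\tau\}}\big\|_2\le\tau^{-1}\sum_{j=0}^J2^{-j}\|f_j\|_4^2\ll R_2 . \]
Let $\nu=(1+g)\Vol$. Since $\|S_H\|_*^2\ll(\log N)/N$, Lemma \ref{peyre} (b) and (c) give
\[ W_2(\nu,\Vol)=(1+O(1/\log N))\|g\|_*=\|S_H\|_*+O(R_1+R_2). \]

Let $\kappa$ be a product of two Jackson kernels of degree $\asymp\sqrt N$ and at most $\sqrt N$. It is an even probability density with second moment $O(1/N)$. Hence $W_2(\mu,\kappa*\mu)\ll N^{-1/2}$ and $|1-\widehat\kappa(k)|\ll|k|^2/N$, and therefore
\[ \|\kappa*\mu-1-S_H\|_*^2\ll\frac1N\sum_{0<\|k\|\le H}\frac{|k|^2}{N^2}+\frac1N\sum_{H<\|k\|\le\sqrt N}\frac1{|k|^2}\ll R_1^2 . \]
As $\nu\ge\Vol/2$, Lemma \ref{peyre} (a) yields $W_2(\nu,\kappa*\mu)\ll R_1+R_2$. The triangle inequality finishes the proof.
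\end{proof}

\begin{remark}\label{example}
All nonconstant Fourier coefficients of $(1-q^{-1/2})\Vol+q^{-1/2}\delta_0$ equal $q^{-1/2}$. Spreading the atom over a disc of radius $q^{-1/4}$ and applying Lemma \ref{peyre} (b) shows that its squared distance from $\Vol$ is at most $(1/2+o(1))w(q)^2$. So the constant cannot be read off from $|\widehat\mu|$.
\end{remark}

\subsection{Amplification}

The $L^2$ estimate behind the next lemma is a trivial case of Elliott's dual Tur\'an--Kubilius inequality \cite{EL}. The point is that interpolation keeps its full strength in $L^4$.

\begin{lem}\label{amplification}
If $D,H_2\ge1$ and $2DH_2<q$, then
\[ G(H_1,H_2)\ll\frac{\log q}{D}\,G(H_1,2DH_2). \]
The same holds with the two coordinates exchanged.
\end{lem}

\begin{proof}
By \eqref{monotone} we may assume $D\ge2$. Let $H=2DH_2$, and let $p$ run over the primes in $(D,2D]$. For a function $f$ on $\T$ put
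\[ T_pf(v)=\frac1p\sum_{j=0}^{p-1}(V_{\lfloor H\rfloor}*f)(v+j/p)-\widehat f(0). \]
Clearly $\|T_pf\|_\infty\le4\|f\|_\infty$. The operator $T_p$ retains only nonzero multiples of $p$ of size less than $2q$. Such an integer is divisible by at most $\omega=\log(2q)/\log D$ of our primes, so $\sum_p\|T_pf\|_2^2\le\omega\|f\|_2^2$. The Riesz--Thorin theorem, applied to $f\mapsto(T_pf)_p$, gives
\[ \sum_p\|T_pf\|_4^4\le16\omega\|f\|_4^4 . \]
Take $f=F_a^{H_1,H}(u,\cdot)$. By \eqref{dilation}, $T_pf(v)=F_{\pi_p'(a)}^{H_1,H/p}(u,pv)$. Integrating over $u$ and averaging over $a$, we obtain $\sum_pG(H_1,H/p)\le16\omega\,G(H_1,H)$. There are $\gg D/\log D$ terms on the left, and each is $\gg G(H_1,H_2)$ by \eqref{monotone}.
\end{proof}

\subsection{Counting points in windows}

We use two kinds of real functions on $\F_q$. The \emph{interval window} of integer length $L\le q/2$ is $\phi=\mathbf 1_{[1,L]}-L/q$. The \emph{Dirichlet window} of integer degree $H<q/4$ is $\phi(x)=(2H)^{-1}\sum_{0<|k|\le H}e(kx/q)$, and its length is defined as $L=q/(2H)$. In both cases
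\begin{equation}\label{window}
\sum_x\phi(x)=0,\qquad|\phi|\le1,\qquad\sum_x\phi(x)^2\le L .
\end{equation}
Given windows $\phi_1,\phi_2$ of lengths $L_1,L_2$, put
\[ X_a(u,v)=\sum_{(x,y)\in C_a}\phi_1(x-u)\phi_2(y-v),\qquad M=\frac{L_1L_2}{q}. \]

\begin{lem}\label{windows}
For every $a$,
\[ \big\|F_a^{q/(2L_1),\,q/(2L_2)}\big\|_4^4\ll M^{-4}\,\E_{u,v}X_a(u,v)^4 . \]
This remains true if the constant $L/q$ is omitted from an interval window. For two Dirichlet windows the reverse inequality also holds.
\end{lem}

\begin{proof}
Extend the windows to $\R/q\Z$, using the interval $(0,L]$ in the first case. In each variable, $X_a^4$ is either constant on the intervals $[j,j+1)$ or a trigonometric polynomial of degree less than $q$. Hence $\E_{u,v}X_a^4$ is the integral over $\T^2$ of $X_a(qz_1,qz_2)^4$.

The function $X_a(qz_1,qz_2)$ has Fourier coefficients $|C_a|c_1(k_1)c_2(k_2)\widehat{\mu_a}(k)$. For a Dirichlet window, $c(k)=L/q$ if $0<|k|\le q/(2L)$, and $c(k)=0$ otherwise. For an interval window and $k\ne0$, $c(k)=\int_0^{L/q}e(kt)\,\mathrm dt$. In either case the multiplier that equals $L/(qc(k))$ for $0<|k|\le q/(2L)$ and vanishes elsewhere is bounded and has bounded variation. Applying it in each variable proves the claims.
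\end{proof}

\section{Wasserstein metric and fourth moments}\label{deduction}

For the hyperbola we also need to know that the linearized cost is concentrated. Let $\Kl(n)=\sum_{x\in\F_q^\times}e((nx+\overline x)/q)$ and write $\Kl(n)^2=q(1+\eta(n))$, so that $|\eta|\le3$. The following fact is classical, and we include the short proof.

\begin{lem}\label{kloosterman}
For distinct $m,n\in\F_q^\times$ we have $\E_a\,\eta(am)\eta(an)\ll1/q$.
\end{lem}

\begin{proof}
By orthogonality, $\sum_{a\in\F_q^\times}\Kl(a)^2=q^2-q-1$. Similarly, $\sum_{a\in\F_q}\Kl(an)^2\Kl(am)^2$ equals $q$ times the sum of $e((\overline{x_1}-\overline{x_2}+\overline{x_3}-\overline{x_4})/q)$ over all nonzero $x_i$ with $n(x_1-x_2)+m(x_3-x_4)=0$. The terms with $x_1=x_2$ contribute $(q-1)^2$. The others have the form $t(y+m,y,z-n,z)$ with $t\ne0$, $y\ne0,-m$ and $z\ne0,n$. Summing over $t$ gives $qr-(q-2)^2$, where $r$ is the number of such pairs with $ny(y+m)=mz(z-n)$. This conic is nondegenerate because $mn(m-n)\ne0$, so $r=q+O(1)$. Hence $\E_a\Kl(an)^2\Kl(am)^2=q^2+O(q)$, and the claim follows.
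\end{proof}

\begin{proof}[Proof of Theorems \ref{parabola} and \ref{hyperbola}]
Let $\E$ denote the average in the statement. In Theorem \ref{parabola} (ii) we have $q\asymp Q$, and $H$ is to be chosen in terms of $Q$. In Theorem \ref{hyperbola} we take $q$ regular.

Apply Lemma \ref{linearization} to $\mu_a$ with $N=q$ and with a power of two $H\asymp\sqrt q(\log q)^{-300}$. The difference $S_{2^j}-F_a^{2^j,2^j}$ consists of the frequencies on the axes. By \eqref{weil} and the Hausdorff--Young inequality, the fourth power of its $L^4$ norm is $\ll8^jq^{-2}$. Theorem \ref{moments} therefore gives, in all three cases,
\[ \E\|S_{2^j}\|_4^4\ll(\log q)^5(4^j/q)^{65/64},\qquad 2^j\le H. \]
By Minkowski's inequality, the second error term in Lemma \ref{linearization} has root mean square
\[ \ll(\log q)^{9/2}q^{-1/2}(H^2/q)^{1/128}\ll q^{-1/2}. \]
The first error term is $\ll\sqrt{(\log\log q)/q}$. As $|\|S_H\|_*-w(q)|\le|\|S_H\|_*^2-w(q)^2|/w(q)$, it remains to prove
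\begin{equation}\label{linear}
\E\big(\|S_H\|_*^2-w(q)^2\big)^2\ll(\log\log q)^2/q^2 .
\end{equation}

The sum of $|k|^{-2}$ over $0<\|k\|\le H$ is $2\pi\log H+O(1)=\pi\log q+O(\log\log q)$, and the axes contribute $O(1)$ to it. Off the axes, the parabola has $|\widehat{\mu_a}(k)|^2=1/q$, so \eqref{linear} follows.

Off the axes, the hyperbola has $\widehat{\mu_a}(k)=\Kl(ak_1k_2)/(q-1)$. Hence
\[ \|S_H\|_*^2=w(q)^2+O\left(\frac{\log\log q+|Z_a|}{q}\right),\qquad Z_a=\sum_{0<|n|\le H^2}c_n\eta(an), \]
where $c_n$ is the sum of $|k|^{-2}$ over $\|k\|\le H$ with $k_1k_2=n$. We have $c_n\ll|n|^{-2/3}$ by the divisor bound, and $\sum_nc_n\ll\log q$. The integers $n$ are distinct modulo $q$, so Lemma \ref{kloosterman} gives $\E_aZ_a^2\ll\sum_nc_n^2+(\log q)^2/q\ll1$. This proves \eqref{linear}.
\end{proof}

\section{Equidistribution of modular curves}\label{curves}

\subsection{Modular parabolas}

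Take $\phi_1=\mathbf 1_{[1,L]}$ and let $\phi_2$ be the Dirichlet window of degree $H\le L$, so that $M=L/(2H)$. For integer vectors $x\in[1,L]^4$ and $m\in([-H,H]\setminus\{0\})^4$ put $\sigma_j=\sum_{i=1}^4m_ix_i^j$. As $(u,v)$ runs over $\F_q^2$, the polynomial $a(x+u)^2-v$ runs over all polynomials $ax^2+\beta x+\gamma$. Expanding the fourth power in Lemma \ref{windows} thus gives
\begin{equation}\label{expanded}
\big\|F_a^{q/(2L),H}\big\|_4^4\ll L^{-4}\sum_{\substack{x,m\\ \sigma_0\equiv\sigma_1\equiv0\ (q)}}e(a\sigma_2/q).
\end{equation}
The sum on the right is nonnegative for $a=0$ as well.

If the $x_i$ are distinct and $\sigma_0=0$, we describe $(x,m)$ by $x_4$ and the vectors
\[ h=(x_1-x_4,\,x_2-x_4,\,x_3-x_4)=th',\qquad(m_1,m_2,m_3)=sm', \]
where $s,t$ are positive integers and $h',m'\in\Z^3$ are primitive. Then $\sigma_1=st\sum_im_i'h_i'$ and $\sigma_2=st^2\sum_im_i'h_i'^2+2x_4\sigma_1$. The coordinates of $h'$ are distinct and nonzero.

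\begin{proof}[Proof of Theorem \ref{moments} (i)]
Let $L=\lfloor\sqrt q/2\rfloor$. Averaging \eqref{expanded} over $a$ gives $G(q/(2L),H)\ll L^{-4}\mathcal M$, where $\mathcal M$ is the number of solutions of $\sigma_0\equiv\sigma_1\equiv\sigma_2\equiv0\pmod q$. We claim that $\mathcal M\ll L^2H^2$.

Suppose that the $x_i$ take at most three values. By the Vandermonde determinant, the $m_i$ belonging to each value sum to zero, so no value is taken exactly once. This leaves $O(LH^3+L^2H^2)$ solutions.

Now let the $x_i$ be distinct. Then
\[ \sum_im_i'h_i'\equiv\sum_im_i'h_i'^2\equiv0\pmod q . \]
Given $h'$, these are two independent linear conditions, which determine $m'$ as a projective point modulo $q$. Given $m'$, they place $h'$ on the intersection of a line and a nondegenerate conic, which has at most two points. Two primitive vectors of norm at most $L$ that are proportional modulo $q$ agree up to sign, since the entries of their cross product are less than $q$ in absolute value. Hence each $m'$ occurs with at most four $h'$, and conversely. The number of solutions is therefore at most
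\[ L\sum_{(m',h')}\frac{H}{\|m'\|}\cdot\frac{L}{\|h'\|}\le L^2H\sum_{(m',h')}\frac1{\min\{\|m'\|,\|h'\|\}^2}\ll L^2H\sum_{\substack{n\in\Z^3\\0<\|n\|\le H}}\frac1{\|n\|^2}\ll L^2H^2 . \]

Thus $G(\sqrt q,H)\ll H^2/q$. Lemma \ref{amplification} in the first coordinate with $D=\sqrt q/(2H)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments} (ii)]
For $H<|a|$ the claim follows from \eqref{weil}. Otherwise let $L=\lfloor Q/(8H)\rfloor\ge H$. Then $|\sigma_0|,|\sigma_1|<q$, so \eqref{monotone} and \eqref{expanded} give $\|F_a^{H,H}\|_4^4\ll L^{-4}\Phi(a/q)$, where
\[ \Phi(\theta)=\sum_{\sigma_0=\sigma_1=0}e(\theta\sigma_2)=\int_{\T^2}\bigg(\sum_{x=1}^L\sum_{0<|n|\le H}e\big(n(\theta x^2+\beta x+\gamma)\big)\bigg)^4\mathrm d\beta\,\mathrm d\gamma\ge0 . \]
By positivity we may sum over all integers $q\in(Q,2Q]$. Since $|a\sigma_2|\le Q^2/16$, the Kusmin--Landau inequality \cite{IK} gives $\sum_qe(a\sigma_2/q)\ll\min\{Q,Q^2/|\sigma_2|\}$.

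Let $\mathcal M(Y)$ be the number of $(x,m)$ with $\sigma_0=\sigma_1=0$ and $|\sigma_2|\le Y$. It is enough to prove
\begin{equation}\label{count}
\mathcal M(Y)\ll(\log Q)^2LHY,\qquad Y\ge Q .
\end{equation}
Indeed, a dyadic decomposition then gives $\sum_q\Phi(a/q)\ll(\log Q)^3Q^2LH$, which is the claim as $L\asymp Q/H$.

If two of the $x_i$ coincide, say $x_3=x_4$, then $m_1(x_1-x_4)=-m_2(x_2-x_4)$. This leaves $O(L^2H^2\log Q)$ solutions, which is acceptable because $LH\le Y$. For distinct $x_i$ we fix $x_4$ and count $(s,t,m',h')$ with
\[ \langle m',h'\rangle=0,\qquad\Big|\sum_im_i'h_i'^2\Big|\le Y'=\frac{Y}{st^2}. \]
Recall that a planar convex set of area $\mathcal A$, symmetric about the origin, contains $O(1+\mathcal A)$ primitive points of $\Z^2$.

Suppose first that $\|m'\|\le\|h'\|$. Fix $m'$, $s\le H/\|m'\|$ and $t\le L/\|m'\|$. On the lattice of integer vectors orthogonal to $m'$, the form $\sum_im_i'h_i'^2$ has determinant $\delta=m_1'm_2'm_3'(m_1'+m_2'+m_3')\ne0$. So $h'$ lies in an ellipse or in a truncated hyperbolic region. Either is covered by $O(\log Q)$ symmetric convex sets of area $O(Y'|\delta|^{-1/2})$ in lattice coordinates. By the Hausdorff--Young inequality, $\sum_{m'}|\delta|^{-1/2}\ll(\sum_{n\le H}n^{-2/3})^3\ll H$. The count in this case is
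\[ \ll\log Q\sum_{m'}\left(\frac{HL}{\|m'\|^2}+\frac{Y\log Q}{|\delta|^{1/2}}\right)\ll(\log Q)^2(H^2L+HY). \]

Suppose next that $\|h'\|<\|m'\|$. Fix $h'$, $s\le H/\|h'\|$ and $t\le L/\|h'\|$. In the lattice orthogonal to $h'$, the vector $m'$ lies in a symmetric convex set of area $O(HY'/(s\xi))$. Here $\xi$ is the length of the cross product of $h'$ and $(h_1'^2,h_2'^2,h_3'^2)$. If $|h_1'|=\|h'\|$, say, then
\[ \xi\ge|h_1'|\,|h_2'(h_1'-h_2')|^{1/2}|h_3'(h_1'-h_3')|^{1/2}, \]
whence $\sum_{h'}1/\xi\ll\log Q$. The count in this case is
\[ \ll\sum_{\|h'\|\le H}\left(\frac{HL}{\|h'\|^2}+\frac{HY}{\xi}\right)\ll H^2L+HY\log Q . \]
Summing over $x_4$ proves \eqref{count}.
\end{proof}

\subsection{Modular hyperbolas}

\begin{lem}\label{energy}
All but $O(Q/(\log Q)^2)$ of the primes up to $Q$ are regular.
\end{lem}

\begin{proof}
We first count equal cross ratios over $\mathbb Q$. Let $n(\rho)$ be the number of quadruples of distinct integers in $[1,L]$ with cross ratio $\rho=A_0/B_0$, written in lowest terms. Note that $\rho\ne0,1$. With $y_i=x_i-x_4$, such a quadruple satisfies
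\[ \big((B_0-A_0)y_1-B_0y_3\big)\big((B_0-A_0)y_2+A_0y_3\big)=-A_0B_0y_3^2 , \]
so $n(\rho)\ll L^{2+\varepsilon}$ by the divisor bound. Also $(A(x),B(x))=t(A_0,B_0)$ with $0<|t|\le L^2/|A_0|$, so the divisor bound gives $n(\rho)\ll L^{3+\varepsilon}/|A_0|$.

Call $x$ exceptional if $|A(x)|<L^{12/7}$ or $\gcd(A(x),B(x))>L^{4/7}$. In the first case two of the $x_i$ are within $L^{6/7}$ of each other. In the second case three of them are congruent modulo some integer greater than $L^{1/7}$. So there are $O(L^{4-1/7})$ exceptional quadruples, and for these we use the first bound on $n(\rho)$. For the others $|A_0|\ge L^{8/7}$, and we use the second. Altogether
\[ \sum_\rho n(\rho)^2=\sum_xn\big(A(x)/B(x)\big)\ll L^{6-1/7+\varepsilon}\ll L^{47/8}. \]

Now let $L\le\sqrt{2Q}$. A nonzero value of $A(x)B(y)-A(y)B(x)$ is at most $8Q^2$ in absolute value, so it has at most two prime factors in $(Q,2Q]$. Hence the sum of $\mathcal N_q(L)$ over the primes $q\in(Q,2Q]$ is $\ll L^8+QL^{47/8}$. By Markov's inequality, \eqref{regular} fails for $O(Q/(\log Q)^3)$ of these primes for each of the $O(\log Q)$ values of $L$. Summing over dyadic ranges of $q$ finishes the proof.
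\end{proof}

Extend each window $\phi$ to the projective line $\mathbb P^1(\F_q)$ by $\phi(\infty)=0$. For $\lambda\in\F_q\setminus\{0,1\}$, let $R_\phi(\lambda)$ be the sum of $\phi(x_1)\cdots\phi(x_4)$ over all quadruples of distinct points with cross ratio $\lambda$. If $\phi$ has length $L$, put
\[ \mathcal E(\phi)=L^{-6}\sum_\lambda R_\phi(\lambda)^2 . \]

\begin{lem}\label{crossratio}
\begin{enumerate}
\item[(a)] For any two windows,
\[ G\left(\frac q{2L_1},\frac q{2L_2}\right)\ll M^{-3}+M^{-2}+M^{-1}\sqrt{\mathcal E(\phi_1)\mathcal E(\phi_2)} . \]
\item[(b)] If $\phi$ is the Dirichlet window of degree $H$, then $\mathcal E(\phi)\ll(q/H^2)\,G(H,H)+H^2/q$.
\item[(c)] If $q$ is regular and $\phi$ is an interval window whose length $L\le\sqrt q$ is a power of two, then $\mathcal E(\phi)\ll(\log q)^3(L^2/q+L^{-1/8})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in\mathrm{PGL}_2(\F_q)$ let $Y(g)=\sum_{x\in\mathbb P^1}\phi_1(x)\phi_2(gx)$. Then $X_a(u,v)=Y(g)$ for the map $g(x)=a/(x+u)-v$. These maps are exactly the $q^2(q-1)$ elements that do not fix $\infty$. Expanding the fourth power gives
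\begin{equation}\label{orbits}
\sum_gY(g)^4=\sum_Os_O\,\Phi_1(O)\Phi_2(O),\qquad\Phi_i(O)=\sum_{x\in O}\phi_i(x_1)\cdots\phi_i(x_4),
\end{equation}
where $O$ runs over the orbits on $(\mathbb P^1)^4$ and $s_O$ is the order of a stabilizer. The orbits of distinct quadruples are indexed by the cross ratio and have $s_O=1$. The other orbits are determined by the pattern of coincidences. Writing $p_j=\sum_x\phi(x)^j$ and using $p_1=0$, we find:
\[ \begin{array}{c|cccc}\textrm{pattern}&4&3+1&2+2&2+1+1\\ \hline s_O&q(q-1)&q-1&q-1&1\\ \Phi(O)&p_4&-p_4&p_2^2-p_4&2p_4-p_2^2\end{array} \]
By \eqref{window}, $p_4\le p_2\le L$, so these orbits contribute $O(q^2L_1L_2+qL_1^2L_2^2)$. The Cauchy--Schwarz inequality in $\lambda$ now gives
\[ \E_a\E_{u,v}X_a^4\ll M+M^2+M^3\sqrt{\mathcal E(\phi_1)\mathcal E(\phi_2)}, \]
and (a) follows from Lemma \ref{windows}.

For (b), take $\phi_1=\phi_2=\phi$, so that $M=L^2/q=q/(4H^2)$. Every term of \eqref{orbits} is nonnegative, hence $L^6\mathcal E(\phi)\le\sum_gY(g)^4$. The maps that do not fix $\infty$ contribute $\ll q^3M^4G(H,H)$ by Lemma \ref{windows}. We have $|Y(g)|\le L$, and double transitivity gives $\sum Y(g)^2=qp_2^2\le qL^2$ over the affine maps. So these contribute at most $qL^4$. Dividing by $L^6=q^3M^3$ proves (b).

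For (c), use $|\phi|\le\mathbf 1_{[1,L]}+L/q$. Three points and the cross ratio determine the fourth point. Therefore $|R_\phi(\lambda)|\le r(\lambda)+O(L^4/q)$, where $r(\lambda)$ counts the quadruples in $[1,L]^4$ with cross ratio $\lambda$. Since $\sum_\lambda r(\lambda)^2=\mathcal N_q(L)$, the claim follows from \eqref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments} (iii)]
We first prove the estimate with exponent $1$. Apply Lemma \ref{crossratio} (a) and (c) to two interval windows whose length is the power of two in $(\sqrt q/2,\sqrt q]$. This gives $G(\sqrt q/2,\sqrt q/2)\ll(\log q)^3$. Lemma \ref{amplification} in both coordinates with $D=\sqrt q/(4H)$ then yields $G(H,H)\ll(\log q)^5H^2/q$. By Lemma \ref{crossratio} (b), the Dirichlet window $\phi_1$ of degree $H$ satisfies
\[ \mathcal E(\phi_1)\ll(\log q)^5 . \]

We now pair this long window with a short one. Put $Z=q/H^2\in[16,q]$. Let $L$ be the power of two with $L\le\sqrt q\,Z^{-1/4}<2L$, and let $\phi_2$ be the interval window of length $L$. Since $L\gg q^{1/4}\ge Z^{1/4}$, Lemma \ref{crossratio} (c) gives
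\[ \mathcal E(\phi_2)\ll(\log q)^3Z^{-1/32}. \]
For this pair $M=L/(2H)\asymp Z^{1/4}$. Hence Lemma \ref{crossratio} (a) gives
\[ G\left(H,\frac q{2L}\right)\ll(\log q)^4Z^{-1/4-1/64}. \]
Finally, apply Lemma \ref{amplification} with $D=q/(4LH)\ge Z^{3/4}/4\ge1$. We obtain $G(H,H)\ll(\log q)^5Z^{-1-1/64}$, as claimed.
\end{proof}

\begin{remark}
The only property of $q$ used above is \eqref{regular}. Lewko's Szemer\'edi--Trotter theorem over prime fields \cite{LW} implies $\mathcal N_q(L)\ll L^6\log L$ for every $q$ and $2\le L\le\sqrt q$, which is just short of what is needed.
\end{remark}

\section{Equidistribution of Kronecker sequences}\label{kroneckersection}

We write the indicator of a ball as a superposition of complex Gaussians, and estimate the resulting theta sums by Weyl differencing. This is the strategy of Bentkus and G\"otze \cite{BeG} and G\"otze \cite{GO} for lattice points in ellipsoids. Implied constants in this section depend on $d$. For $t\in\R$ let
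\[ \gamma_t(y)=e^{-\pi(1-it)|y|^2},\qquad\Theta(x)=\sum_{n=1}^N\sum_{m\in\Z^d}\gamma_t(x-n\alpha-m),\qquad\Theta^\circ_t=\Theta-\widehat\Theta(0). \]

\begin{lem}\label{theta}
Uniformly in $t\in\R$ and $N\ge2$, we have $\int_{\T^d}\|\Theta^\circ_t\|_\infty^2\,\mathrm d\alpha\ll N\log N$.
\end{lem}

\begin{proof}
Let $K=\sqrt{1+t^2}$ and $\psi(\theta)=\min\{N,\mathrm{dist}(\theta,\Z)^{-1}\}$, so that $\int_0^1\psi\ll\log N$. We have
\[ \widehat\Theta(k)=\widehat{\gamma_t}(k)\sum_{n=1}^Ne(-n\langle k,\alpha\rangle),\qquad|\widehat{\gamma_t}(k)|=K^{-d/2}e^{-\pi|k|^2/K^2}. \]
We bound $\|\Theta^\circ_t\|_\infty^2$ by the sum of the absolute values of the Fourier coefficients of $|\Theta_t^\circ|^2$. The zeroth coefficient has mean $N\sum_{k\ne0}|\widehat{\gamma_t}(k)|^2\ll N$ over $\alpha$. The coefficient at $h\ne0$ differs from that of $|\Theta|^2$ by at most $2NK^{-d/2}|\widehat{\gamma_t}(h)|\psi(\langle h,\alpha\rangle)$. These differences contribute $O(N\log N)$ in total.

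It remains to treat the coefficients of $|\Theta|^2$ at $h\ne0$. A Gaussian integral gives
\[ \left|\int_{\R^d}\gamma_t(z+y)\overline{\gamma_t(z)}e(-\langle h,z\rangle)\,\mathrm dz\right|\le\mathcal B(y,h):=e^{-\pi(|y|^2+|h-ty|^2)/2}. \]
Expand the square, fix the difference $j$ of the two indices $n$, and sum the geometric series. This gives
\[ \Big|\widehat{|\Theta|^2}(h)\Big|\le\sum_{|j|<N}\sum_{m\in\Z^d}\mathcal B(j\alpha+m,h)\,\psi(\langle h,\alpha\rangle). \]
After summing over $h\neq0$ and integrating over $\alpha$, the term $j=0$ contributes $O(\log N)$.

For $j\ne0$, the integral over $\alpha$ of the inner sum equals
\begin{equation}\label{unfolded}
\int_{\R^d}\mathcal B(y,h)\Psi(\langle h,y\rangle)\,\mathrm dy,\qquad\Psi(\sigma)=|j|^{-d}\sum_{m\in(\Z/j\Z)^d}\psi\left(\frac{\sigma-\langle h,m\rangle}{j}\right).
\end{equation}
The function $\Psi\ge0$ has period $g=\gcd(j,h_1,\dots,h_d)$ and mean value $O(\log N)$. Since
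\[ |y|^2+|h-ty|^2=K^2|y-th/K^2|^2+|h|^2/K^2 , \]
the variable $\langle h,y\rangle$ in \eqref{unfolded} carries a Gaussian weight of width $\asymp|h|/K$. Hence \eqref{unfolded} is
\[ \ll(\log N)\,K^{-d}e^{-\pi|h|^2/(2K^2)}\left(1+\frac{gK}{|h|}\right). \]
As $d\ge2$, we have $\sum_{h\ne0}|h|^{-1}e^{-\pi|h|^2/(2Y^2)}\ll Y^{d-1}$ for all $Y>0$. Splitting according to the value of $g$, the sum of \eqref{unfolded} over $h\ne0$ is $\ll(\log N)\sum_{g\mid j}g^{1-d}$. The sum of this over $0<|j|<N$ is $\ll N\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kronecker}]
For $0\le\rho\le1/4$, let $\chi_\rho$ be the continuous function that equals $1$ on $[0,\rho]$, vanishes outside $[-1,\rho+1/N]$ and is linear in between. The function $e^{\pi s}\chi_\rho(s)$ has bounded variation, and its derivative has variation $O(N)$. Fourier inversion thus gives
\[ \chi_\rho(|y|^2)=\int_\R c_\rho(t)\gamma_t(y)\,\mathrm dt,\qquad c_\rho(t)\ll c(t):=\min\{1,|t|^{-1},Nt^{-2}\}, \]
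uniformly in $\rho$. The indicator of $\{|y|<r\}$ lies between $\chi_{r^2-1/N}(|y|^2)$ and $\chi_{r^2}(|y|^2)$, where the first is replaced by $0$ if $r^2<1/N$. The integrals of these two functions differ by $O(1/N)$. Periodizing and summing over the sequence, we obtain
\[ ND_\infty(\mu_N,\Vol)\ll1+\int_\R c(t)\|\Theta^\circ_t\|_\infty\,\mathrm dt . \]
By Lemma \ref{theta} and Minkowski's inequality, the left side has mean square $O(N(\log N)^3)$ over $\alpha$.

Put $\Delta_j=2^jD_\infty(\mu_{2^j},\Vol)$. It follows that $\sum_{j\ge1}\Delta_j^2/(2^jj^{4+2\varepsilon})$ converges for a.e.\ $\alpha$, and for such $\alpha$ we have $\Delta_j\ll2^{j/2}(j+1)^{2+\varepsilon}$. The binary expansion of $N$ splits the first $N$ points into translates of initial segments whose lengths are distinct powers of two. Therefore
\[ ND_\infty(\mu_N,\Vol)\le\sum_{2^j\le N}\Delta_j\ll N^{1/2}(\log N)^{2+\varepsilon}.\qedhere \]
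\end{proof}

\end{document}
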